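\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\uu}{\operatorname{uu}}
\newcommand{\dd}{\operatorname{dd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{The M\"obius function of the poset of graphs:\\ disjoint paths and maximal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the poset of unlabelled graphs ordered by induced containment. Smith computed the M\"obius function of $\G$ from $n$ isolated vertices to $n$ disjoint paths of order $x$ when $n\le2$ or $x\le5$, and deduced that it is unbounded. We compute it for all $n$ and $x$. More generally, we show that an interval between two graphs of disjoint paths has the homotopy type of a wedge of top-dimensional spheres, counted by certain standard Young tableaux, whenever the top graph has at least as many components as the bottom graph after one isolated vertex, if present, is discarded. This fails with one component fewer. We prove Smith's conjectures on the Schr\"oder numbers and on the house graph. Finally, we show that the largest absolute value of the M\"obius function on graphs with at most $N$ vertices is $N^{(1-o(1))N}$.
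\end{abstract}
\end{frontmatter}

\section{Introduction}

The M\"obius function of a containment order on combinatorial objects is completely understood in some cases, such as words \cite{Bjo90} and compositions \cite{SV06}, and only partly in others, such as permutations \cite{BJJS11}. This paper concerns the poset $\G$ of finite unlabelled graphs, in which $H\le G$ when $H$ is isomorphic to an induced subgraph of $G$. The study of its M\"obius function $\mu$ was begun by Smith \cite{Smi19}. Our graphs are simple. Everything below a simple graph is simple, so our results also hold in the poset of \cite{Smi19}, which allows loops and multiple edges.

Given a partition $\lambda$, let $P_\lambda$ be the disjoint union of paths whose orders are the parts of $\lambda$. Thus $P_{1^n}$ is the edgeless graph on $n$ vertices and $P_{x^n}$ consists of $n$ copies of the path $P_x$. The main theorem of \cite{Smi19} gives $\mu(P_{1^n},P_{x^n})$ when $n\le2$ or $x\le5$. The values are Fibonacci numbers for $n=2$ and the Catalan numbers $\Cat_n$ for $x=5$. Three values outside this range are tabulated there, and two related formulas are conjectured. We know of no later progress on these problems.

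Graphs of disjoint paths are also connected to an older problem. Replace each path of order $a$ by a part $a+1$, and pad with parts equal to $1$. Deleting a vertex then splits a part in two, so the intervals $[P_\kappa,P_\lambda]$ are exactly the intervals in the posets of integer partitions ordered by refinement. Finding their M\"obius function is posed as an unsolved exercise in \cite[Chapter~3]{Sta12}. Ziegler \cite{Zie86} showed that these posets need not be Cohen--Macaulay and that their M\"obius function need not alternate in sign. See \cite{MY26} for recent work on the related poset of factorizations.

It is natural to ask how large $\mu$ can be. Let $M(N)$ be the maximum of $|\mu(H,G)|$ over all $H$ and $G$ with $|G|\le N$, where $|G|$ is the number of vertices. The Catalan case gives $M(N)\ge4^{(1-o(1))N/5}$, and we know of no better bound in the literature. For permutations, lower bounds of polynomial and then exponential size were found in \cite{JKKT20} and \cite{Mar20}.

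In Section~\ref{sec:tight} we show that, for arbitrary graphs, most chains of an interval can be cancelled by adding or removing an isolated vertex. In Section~\ref{sec:paths} we use this to find the homotopy type and M\"obius function of a large class of intervals between graphs of disjoint paths. In particular, for all $n\ge1$ and $x\ge4$ we prove that $(-1)^{n(x-1)}\mu(P_{1^n},P_{x^n})$ counts sequences of $x-4$ Dyck paths of semilength $n$ in which the double falls of each path avoid the double rises of the next. We also prove the conjecture of \cite{Smi19} on the Schr\"oder numbers, and show that our hypothesis on the number of components is sharp. In Section~\ref{sec:house} we prove the conjecture of \cite{Smi19} on the house graph. In Section~\ref{sec:growth} we prove that $\log M(N)\sim N\log N$. Section~\ref{sec:further} lists what remains open.

\section{Tight Containment}\label{sec:tight}

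An \emph{embedding} of $H$ in $G$ is an isomorphism from $H$ onto an induced subgraph of $G$, and its image is an \emph{occurrence} of $H$. Let $c(G)$ be the number of components of $G$, and let $G^+=G\sqcup K_1$. Let $G^\circ$ be $G$ with one isolated vertex deleted if $G$ has an isolated vertex, and let $G^\circ=G$ otherwise. We write $[n]=\{1,\dots,n\}$.

For $H<G$, let $\Delta(H,G)$ be the order complex of the open interval $(H,G)$. We identify its faces, including the empty face, with the chains
$$H=X_0<X_1<\dots<X_k=G,$$
and call the relations $X_i<X_{i+1}$ the \emph{steps} of the chain. The poset $\G$ is ranked by the number of vertices, so $\Delta(H,G)$ has dimension $|G|-|H|-2$. By Hall's theorem \cite[Section~3.8]{Sta12}, $\mu(H,G)$ is its reduced Euler characteristic.

Call a set of faces \emph{paired} if there is a vertex $v$ such that the set is closed under adding and removing $v$. This operation is an acyclic matching on the set. The patchwork theorem and the main theorem of discrete Morse theory, see \cite{For98} and \cite[Chapter~11]{Koz08}, therefore give the following. An empty wedge of spheres means a point.

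\begin{lem}\label{lem:morse}
Let $\phi$ be an order-preserving map from the faces of a finite simplicial complex $\Delta$, including the empty face, to a poset. Suppose that every non-empty fibre of $\phi$ is either paired or a single face of dimension $d$. Then $\Delta$ is homotopy equivalent to a wedge of $d$-spheres, one for each fibre of the second kind.
\end{lem}

\begin{defn}
A containment $X\le Y$ is \emph{loose} if $X^+\le Y$, and \emph{tight} otherwise. A chain is \emph{tight} if all its steps are tight. A chain from $H$ to $G$ is \emph{essential} if all its steps are tight, except that the last step may be $G^\circ<G$.
\end{defn}

\begin{lem}\label{lem:basic}
\mbox{}
\begin{enumerate}
\item If $X'\le X\le Y\le Y'$ and $X\le Y$ is loose, then $X'\le Y'$ is loose.
\item If $X\le Y$ is tight, then $c(X)\ge c(Y)$. If also $c(X)=c(Y)$, then every occurrence of $X$ has exactly one component in each component of $Y$.
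\end{enumerate}
\end{lem}
\begin{proof}
For the first part, $X'^+\le X^+\le Y\le Y'$. For the second, an occurrence of $X$ that misses a component of $Y$ extends to an occurrence of $X^+$ by adding any vertex of that component. So every occurrence meets every component.
\end{proof}

\begin{lem}\label{lem:loose}
The inessential chains form a subcomplex of $\Delta(H,G)$. There is an order-preserving map from its faces to a poset such that every fibre is paired.
\end{lem}
\begin{proof}
The step $G^\circ<G$ cannot be refined, and a tight step refines only into tight steps by Lemma~\ref{lem:basic}(1). So every refinement of an essential chain is essential, which proves the first claim.

Given an inessential chain, let $X_i<X_{i+1}$ be its first loose step, and call $(X_0,\dots,X_i)$ its \emph{head}. Order the heads so that shorter heads are smaller and distinct heads of the same length are incomparable. Removing an element after $X_i$ does not change the head, by Lemma~\ref{lem:basic}(1). Removing one of $X_1,\dots,X_i$ leaves a loose step starting at position $i-1$, so it shortens the head. Thus the map sending a chain to its head is order-preserving.

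We have $X_i<X_i^+\le X_{i+1}$. Moreover $X_i^+\ne G$, since otherwise the chain would be essential. So $X_i^+$ is a vertex of $\Delta(H,G)$, and adding or removing it gives an inessential chain with the same head.
\end{proof}

\begin{thm}\label{thm:zero}
If $H<G$ and $c(G^\circ)>c(H)$, then $\Delta(H,G)$ is contractible and $\mu(H,G)=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basic}(2) there is no tight chain from $H$ to $G$ or to $G^\circ$. So no chain is essential, and the result follows from Lemmas~\ref{lem:morse} and~\ref{lem:loose}.
\end{proof}

Theorem~\ref{thm:zero} is in the spirit of the results on decomposable permutations in \cite{BJJS11}. For the case $c(G^\circ)=c(H)$ we adapt the lexicographic method of \cite{Bjo80,BH05} so that it is applied to the tight chains only. The duality between rising and falling words used here goes back to \cite{Fro75,CSV76}.

\begin{defn}\label{def:label}
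Let $H<G$ with $c(G^\circ)=c(H)=n$, and let $\mathcal{Q}$ be the set of graphs in $[H,G^\circ]$ with $n$ components. A \emph{move} is a tight cover relation between elements of $\mathcal{Q}$. Suppose that the moves are labelled by elements of a totally ordered set, that different moves out of the same graph have different labels, and that some ordered pairs of labels are declared to be \emph{rises}. A sequence of moves is \emph{rising} if every pair of consecutive labels is a rise, and \emph{falling} if none is. We call this a \emph{tight labelling} if the following hold for all $X<Y$ in $\mathcal{Q}$.
\begin{enumerate}
\item[(L1)] If there is a rising sequence from $X$ to $Y$, then $X<Y$ is tight.
\item[(L2)] If $X<Y$ is tight, then there is exactly one rising sequence from $X$ to $Y$, and it is lexicographically first among all sequences of moves from $X$ to $Y$.
\end{enumerate}
\end{defn}

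\begin{prop}\label{prop:label}
Given a tight labelling, $\Delta(H,G)$ is homotopy equivalent to a wedge of spheres of dimension $|G|-|H|-2$, one for each falling sequence of moves from $H$ to $G^\circ$.
\end{prop}
\begin{proof}
If $G\ne G^\circ$, then $c(G)>n$ and there is no tight chain from $H$ to $G$. So in all cases the essential chains are the tight chains from $H$ to $G^\circ$, followed by $G$ if $G\ne G^\circ$. We suppress this final element. By Lemma~\ref{lem:basic}(2) these chains lie in $\mathcal{Q}$.

Given such a chain $C$, fill in each step with its rising sequence, and call the resulting sequence of moves $\phi(C)$. By (L2), $\phi(C)$ is the lexicographically first sequence of moves that passes through every element of $C$. Hence $C\subseteq C'$ implies that $\phi(C)$ is lexicographically at most $\phi(C')$.

Let $F=(F_0,\dots,F_r)$ be a sequence of moves from $H$ to $G^\circ$, with labels $w_1,\dots,w_r$. By (L1) and (L2), the fibre $\phi^{-1}(F)$ consists of all subchains of $F$ that contain $F_0$, $F_r$ and every $F_i$ for which $(w_i,w_{i+1})$ is not a rise. If $F$ is falling, the fibre is a single face of top dimension. Otherwise it is paired, using any $F_i$ for which $(w_i,w_{i+1})$ is a rise.

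Extend $\phi$ to the inessential chains by the map of Lemma~\ref{lem:loose}, placing its values below all sequences of moves. The inessential chains form a subcomplex, so the extension is order-preserving and Lemma~\ref{lem:morse} applies.
\end{proof}

\section{Posets between graphs of disjoint paths}\label{sec:paths}

We draw a partition with its parts as rows. A standard Young tableau of skew shape $\lambda/\kappa$ is a way of building $\lambda$ from $\kappa$ one cell at a time, with a partition at every stage. It is determined by its \emph{column word} $w_1\dots w_r$, where $w_i$ is the column of the $i$th cell added. Call the tableau \emph{admissible} if
$$w_{i+1}=w_i+1\quad\text{or}\quad w_{i+1}<w_i\qquad\text{for all } 1\le i<r.$$
If $\kappa\subseteq\lambda$ and the two partitions have the same number of parts, let $t(\lambda/\kappa)$ be the number of admissible tableaux of shape $\lambda/\kappa$. Otherwise let $t(\lambda/\kappa)=0$.

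\begin{thm}\label{thm:paths}
Let $H<G$ be graphs of disjoint paths with $c(G^\circ)\ge c(H)$, and write $H=P_\kappa$ and $G^\circ=P_\lambda$. Then $\Delta(H,G)$ is homotopy equivalent to a wedge of $t(\lambda/\kappa)$ spheres of dimension $|G|-|H|-2$. In particular,
$$\mu(H,G)=(-1)^{|G|-|H|}\,t(\lambda/\kappa).$$
\end{thm}

For example, the admissible tableaux of shape $(4,3)/(1,1)$ have column words $23234$ and $23423$, so $\mu(P_{11},P_{43})=-2$.

For rectangular shapes there is a more explicit answer. Given a Dyck path $D$ of semilength $n$, let $\uu(D)$ be the set of $i\in[n-1]$ such that the $i$th up step is immediately followed by an up step. Define $\dd(D)$ in the same way for down steps. Let $B_n$ be the matrix indexed by the subsets of $[n-1]$ in which $B_n(S,T)$ is the number of Dyck paths $D$ with $\uu(D)\cap S=\emptyset$ and $\dd(D)=T$.

\begin{thm}\label{thm:rect}
For all $n\ge1$ and $x\ge2$,
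$$\mu(P_{1^n},P_{x^n})=(-1)^{n(x-1)}\,t_{n,x},\qquad\text{where}\quad t_{n,x}=B_n^{\,x-2}([n-1],\emptyset).$$
If $x\ge4$, then $t_{n,x}$ is the number of sequences $(D_1,\dots,D_{x-4})$ of Dyck paths of semilength $n$ such that $\dd(D_j)\cap\uu(D_{j+1})=\emptyset$ for all $1\le j<x-4$.
\end{thm}

The only case left out is $x=1$, where the value is trivially $1$. For $x=5$ the sequence is a single Dyck path, which gives $\Cat_n$. For $n=2$ it is a binary word with no two adjacent ones, which gives a Fibonacci number.

We prove Theorem~\ref{thm:paths} in Section~\ref{sec:tab} and Theorem~\ref{thm:rect} in Section~\ref{sec:dyck}. In Section~\ref{sec:sharp} we show that Theorem~\ref{thm:paths} does not extend to $c(G^\circ)=c(H)-1$.

\subsection{Admissible tableaux}\label{sec:tab}

\begin{lem}\label{lem:columns}
Let $\kappa$ and $\lambda$ have the same number of parts. Then $P_\kappa$ is tightly contained in $P_\lambda$ if and only if $\kappa\subseteq\lambda$ and no two cells of $\lambda/\kappa$ lie in adjacent columns.
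\end{lem}
\begin{proof}
Suppose the containment is tight. Then $\kappa\subseteq\lambda$ by Lemma~\ref{lem:basic}(2). Suppose that $\lambda/\kappa$ has a cell in row $i$ and column $j+1$, and a cell in row $i'$ and column $j$. If $\kappa_i<j$, then $\lambda_i\ge\kappa_i+2$, so the $i$th path of $P_\lambda$ has room for $P_{\kappa_i}^+$. Otherwise $\kappa_i=j$ and $i\ne i'$. Then $\kappa_i\le\lambda_{i'}$ and $\kappa_{i'}+2\le\lambda_i$, so we can place $P_{\kappa_i}$ in the $i'$th path and $P_{\kappa_{i'}}^+$ in the $i$th. In both cases we leave the other components in their own rows and obtain $P_\kappa^+\le P_\lambda$, a contradiction.

Conversely, suppose that $\kappa\subseteq\lambda$ and that the set $J$ of columns met by $\lambda/\kappa$ contains no two consecutive integers. Put $\omega(0)=0$ and
$$\omega(a)=2^{|[a]\setminus J|}\qquad\text{for } a\ge1.$$
Then $\omega$ is weakly increasing and $\omega(a+2)\ge2\omega(a)$. Hence $\omega(a)+\omega(b)\le\omega(a+b+1)$ for all $a,b\ge0$. Define the weight of a graph of disjoint paths to be the sum of $\omega$ over the orders of its components. The last inequality says that deleting a vertex never increases the weight. Now $\omega(\kappa_i)=\omega(\lambda_i)$ for all $i$, so $P_\kappa$ and $P_\lambda$ have the same weight, while $P_\kappa^+$ has greater weight. Therefore $P_\kappa^+\not\le P_\lambda$.
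\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The case $c(G^\circ)>c(H)$ follows from Theorem~\ref{thm:zero}, so let $c(G^\circ)=c(H)$. By Lemma~\ref{lem:columns} the moves are the additions of a single cell, so the sequences of moves from $H$ to $G^\circ$ are the standard Young tableaux of shape $\lambda/\kappa$. Label a move by the column of its cell, and declare $(a,b)$ to be a rise if $b=a$ or $b\ge a+2$.

A word is rising exactly when it is weakly increasing and contains no two letters that differ by one. So (L1) follows from Lemma~\ref{lem:columns}. Any skew shape can be filled column by column from the left. This gives its only weakly increasing column word, which is also its lexicographically first. By Lemma~\ref{lem:columns} this word is rising when the containment is tight, which proves (L2). The falling sequences are the admissible tableaux, and Proposition~\ref{prop:label} completes the proof.
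\end{proof}

\subsection{Dyck paths}\label{sec:dyck}

Call a word \emph{slow} if no letter exceeds the preceding letter by more than one. A tableau is admissible exactly when its column word is slow and has no two equal adjacent letters. Let $w|_j$ be the subword of $w$ formed by the letters $j$ and $j+1$.

\begin{lem}\label{lem:slow}
Fix multiplicities $n_2,\dots,n_x$ for the letters $2,\dots,x$. The map $w\mapsto(w|_2,\dots,w|_{x-1})$ is a bijection from the slow words with these multiplicities to the tuples whose entry with index $j$ is an arrangement of $n_j$ letters $j$ and $n_{j+1}$ letters $j+1$. Moreover, two successive copies of $j$ in a slow word are adjacent if and only if no $j-1$ or $j+1$ lies between them.
\end{lem}
\begin{proof}
In a slow word, each maximal run of the letter $x$ either begins the word or follows an $x-1$. So deleting every $x$ leaves a slow word. Conversely, given a slow word on $2,\dots,x-1$ and an arrangement of the letters $x-1$ and $x$, there is exactly one way to insert the letters $x$ that respects the arrangement and keeps the word slow. The first claim follows by induction on $x$.

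If two successive copies of $j$ are not adjacent, then the letter after the first is either $j+1$ or less than $j$. In the second case a slow word must pass through $j-1$ before it returns to $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
By Theorem~\ref{thm:paths} we must count the admissible tableaux of shape $x^n/1^n$. For $x=2$ there is one if $n=1$ and none otherwise, as claimed. Let $x\ge3$.

A word $w$ with $n$ copies of each of $2,\dots,x$ is the column word of such a tableau, admissible or not, if and only if every $w|_j$ is a Dyck path $E_j$, with $j$ read as up and $j+1$ as down. By Lemma~\ref{lem:slow}, the slow column words correspond to arbitrary tuples $(E_2,\dots,E_{x-1})$, and there are no two equal adjacent letters exactly when
\begin{equation}\label{eq:dyck}
\uu(E_2)=\dd(E_{x-1})=\emptyset\quad\text{and}\quad\dd(E_{j-1})\cap\uu(E_j)=\emptyset\ \text{ for } 3\le j<x.
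\end{equation}
The number of these tuples is $B_n^{x-2}([n-1],\emptyset)$. Finally, the conditions $\uu(E)=\emptyset$ and $\dd(E)=\emptyset$ each hold only for the zigzag path, whose steps alternate. So for $x\ge4$ the paths $E_2$ and $E_{x-1}$ are fixed and place no restriction on the other $x-4$ paths.
\end{proof}

It follows that, for each $n$, the sequence $(t_{n,x})_{x\ge2}$ satisfies a linear recurrence of order $2^{n-1}$.

\begin{ex}
With the subsets in the order $\emptyset,\{1\},\{2\},\{1,2\}$ we have
$$B_3=\begin{pmatrix}1&1&2&1\\1&0&1&0\\1&1&1&0\\1&0&0&0\end{pmatrix},$$
which has characteristic polynomial $z^4-2z^3-4z^2+1$. So for $x=2,3,\dots$ the values of $t_{3,x}$ are $0,1,1,5,14,47,149,481,1544,\dots$. The first six agree with the table in \cite{Smi19}.
\end{ex}

The next result was conjectured in \cite[Section~4]{Smi19}. The numbers in it are the refined Schr\"oder numbers, sequence A088617 in \cite{OEIS}.

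\begin{cor}\label{cor:schroder}
If $a,b\ge0$ and $a+b=n\ge1$, then
$$\mu(P_{1^n},P_{5^a4^b})=\frac{(-1)^b}{a+1}\binom{n+a}{n}\binom{n}{a}.$$
\end{cor}
\begin{proof}
The rank is $4a+3b$, which gives the sign. We count admissible column words $w$ using Lemma~\ref{lem:slow}. As above, $w|_2$ is the zigzag path and $w|_3$ is a Dyck path $E$. The word $w|_4$ starts with a $4$ and has no two adjacent $5$s, so it is determined by the set $I\subseteq[n]$ of those $i$ for which the $i$th $4$ is not followed in $w|_4$ by a $5$. Here $|I|=b$, and the only remaining condition is $I\cap\dd(E)=\emptyset$.

So $I$ selects the last steps of $b$ maximal runs of down steps in $E$. Each such run starts at a peak, so we are counting Dyck paths with $b$ marked peaks. Deleting the marked peaks leaves a Dyck path of semilength $a$ with $b$ marks distributed among its $2a+1$ lattice points. The count is therefore $\binom{2a+b}{b}\Cat_a$, which equals $\frac1{a+1}\binom{n+a}{n}\binom na$.
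\end{proof}

\begin{cor}
As $\min(n,x)\to\infty$ we have $|\mu(P_{1^n},P_{x^n})|=3^{(1-o(1))nx}$.
\end{cor}
\begin{proof}
The complements of $\uu(D)$ and $\dd(D)$ in $[n-1]$ list the numbers of up steps and down steps before each valley of $D$. So $D$ is determined by these two sets, and a pair $(S,T)$ equals $(\uu(D),\dd(D))$ for some $D$ if and only if
\begin{equation}\label{eq:pair}
|S|=|T|\quad\text{and}\quad|S\cap[i]|\ge|T\cap[i]|\ \text{ for all } i.
\end{equation}
A tuple satisfying \eqref{eq:dyck} is thus determined by $x-3$ pairs of disjoint subsets of $[n-1]$, and $t_{n,x}\le3^{nx}$.

For the lower bound put $b=\lfloor\sqrt n\rfloor$ and $q=\lfloor(n-1-2b)/(3b)\rfloor$. Take consecutive blocks $I_0,\dots,I_{q+1}$ in $[n-1]$, the first and last of size $b$ and the others of size $3b$. Let $\mathcal{F}$ be the family of pairs $(S,T)$ of disjoint sets such that $S$ consists of $I_0$ and $b$ elements of each of $I_1,\dots,I_q$, and $T$ consists of $I_{q+1}$ and $b$ elements of each of $I_1,\dots,I_q$. Then $|\mathcal{F}|=((3b)!/b!^3)^q=3^{(1-o(1))n}$.

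If $(S,T)$ and $(S',T')$ lie in $\mathcal{F}$, then $(S,T')$ satisfies \eqref{eq:pair}. So any members $(S_j,T_j)$ of $\mathcal{F}$, for $0\le j\le x-4$, give a sequence counted by Theorem~\ref{thm:rect}, with $\uu(D_j)=S_{j-1}$ and $\dd(D_j)=T_j$. This sequence determines all the pairs except the first and last, so $t_{n,x}\ge|\mathcal{F}|^{x-5}$.
\end{proof}

\subsection{The case of fewer components}\label{sec:sharp}

There are two ways to have $c(G^\circ)=c(H)-1$, according to whether or not $G$ has an isolated vertex. In neither case need the homology be concentrated in the top dimension. The disconnected interval in the proof below is Ziegler's example \cite{Zie86} for partitions of $19$, translated into graphs.

\begin{prop}\label{prop:sharp}
Let $H=P_{5421}$ and $G=P_{763}$. The $2$-dimensional complex $\Delta(H,G)$ has $\widetilde H_1\ne0$, and the $3$-dimensional complex $\Delta(H,G^+)$ has $\widetilde H_2\ne0$.
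\end{prop}
\begin{proof}
Paths of orders $a_1,\dots,a_k$ fit together in $P_b$ if and only if $\sum(a_i+1)\le b+1$. So an occurrence of $H^+=P_{54211}$ in $G$ packs items $6,5,3,2,2$ into bins $8,7,4$, with one unit to spare. The item $6$ either shares the bin $8$ with a $2$ or lies alone in the bin $7$, and the rest is then forced. The two packings are
$$P_{51}\le P_7,\ P_{41}\le P_6,\ P_2\le P_3\qquad\text{and}\qquad P_{42}\le P_7,\ P_5\le P_6,\ P_{11}\le P_3.$$
Each deletes one vertex from each component of $G$. Hence $\Delta(H^+,G)$ consists of two disjoint hexagons, whose vertices are indexed by
$$\{762,\,7431,\,6531,\,7421,\,6521,\,54311\},\quad\{753,\,7611,\,6432,\,7511,\,64211,\,5432\}.$$

The complex $\Delta(H^+,G)$ is the link of the vertex $H^+$ in $\Delta(H,G)$. Its two components are joined without using $H^+$, since $H<P_{752}$ and $P_{752}$ lies below both $P_{762}$ and $P_{753}$. The Mayer--Vietoris sequence for the star and the deletion of $H^+$ now gives $\widetilde H_1(\Delta(H,G))\ne0$.

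Let $\Delta=\Delta(H,G^+)$, and let $\Gamma$ be the order complex of the proper part of $[H,G]\times\{0,1\}$. The rule $(X,0)\mapsto X$, $(X,1)\mapsto X^+$ defines a simplicial map $\Gamma\to\Delta$. As $G$ has no isolated vertex, $v=(G,0)$ is the only vertex sent to $G$. The link of $v$ is mapped isomorphically onto the link of $G$, which is $\Delta(H,G)$. So by excision we have isomorphisms
$$H_2(\Gamma,\Gamma-v)\cong H_2(\Delta,\Delta-G)\cong\widetilde H_1(\Delta(H,G)).$$
The complex $\Gamma-v$ is contractible, by $(X,\varepsilon)\le(X,1)\ge(H,1)$. Hence the map $\widetilde H_2(\Gamma)\to H_2(\Delta,\Delta-G)$ is an isomorphism of non-zero groups. It factors through $\widetilde H_2(\Delta)$, which is therefore non-zero.
\end{proof}

The interval $[P_{1^3},P_{7^3}]$ contains the disconnected rank $3$ interval $[P_{54211},P_{763}]$. So the intervals in Theorem~\ref{thm:rect} are not all shellable, even though they have the homotopy type that a shelling would give.

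\section{Copies of the House Graph}\label{sec:house}

The \emph{house} $\Theta$ is the complement of $P_5$, that is, a $4$-cycle and a triangle sharing an edge. Let $\Theta^n$ be the disjoint union of $n$ houses. The value of $\mu$ in the following theorem was conjectured in \cite[Section~4]{Smi19}.

\begin{thm}\label{thm:house}
For all $n\ge1$, the complex $\Delta(P_{1^n},\Theta^n)$ is homotopy equivalent to a wedge of $\Cat_n$ spheres of dimension $4n-2$. In particular, $\mu(P_{1^n},\Theta^n)=\Cat_n$.
\end{thm}

The only disconnected induced subgraphs of $\Theta$ are $P_1^+$ and $P_2^+$. The connected ones are $P_1,P_2,P_3,P_4,K_3,C_4,\Theta$ and the graph $W$ formed by a triangle with a pendant vertex. The containments among these eight graphs are generated by ten \emph{operations}, each adding one vertex, which we number as follows:
$$\begin{array}{lllll}
1:P_1\to P_2,&2:P_2\to P_3,&3:P_3\to W,&4:P_3\to P_4,&5:P_4\to\Theta,\\
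6:P_2\to K_3,&7:K_3\to W,&8:P_3\to C_4,&9:C_4\to\Theta,&10:W\to\Theta.
\end{array}$$
Call $\{1,2\}$, $\{2,3\}$, $\{2,4\}$ and $\{6,7\}$ the \emph{loose pairs}. Each of them has the form $A\to B\to C$ with $A^+\le C$. A \emph{conflict} is a loose pair or one of the pairs $\{4,5\}$ and $\{8,9\}$.

Let $X$ and $Y$ be induced subgraphs of $\Theta^n$ with $n$ components. A \emph{plan} from $X$ to $Y$ is a multiset of operations whose net effect changes the multiplicities of the components of $X$ into those of $Y$. A plan can be carried out in any order in which, for each graph $B$, the operations producing $B$ precede those applied to $B$. This is because the multiplicity of $B$ then first rises and afterwards falls to its final value. Increasing numerical order has this property, and so does any order by increasing size of the graph operated on. In particular, if there is a plan then $X\le Y$.

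\begin{lem}\label{lem:house1}
We have $X^+\le Y$ if and only if some plan from $X$ to $Y$ contains a loose pair.
\end{lem}
\begin{proof}
Suppose a plan contains a loose pair $A\to B\to C$. Carry it out by increasing size, with these two operations consecutive. Together they form a loose containment, so $X^+\le Y$ by Lemma~\ref{lem:basic}(1).

Conversely, take an occurrence of $X^+$ in $Y$ that misses exactly $e$ components of $Y$. Then exactly $e+1$ components of $Y$ meet it in $P_1^+$ or $P_2^+$. Remove an isolated vertex from each of these, and put one vertex in each missed component. This gives an occurrence of $X$ with one component in each component of $Y$, in which some component $A\in\{P_1,P_2\}$ lies in a component $C\ge A^+$. If $A=P_1$ then $C\ge P_3$, and if $A=P_2$ then $C\ge W$ or $C\ge P_4$. So there is a plan containing $\{1,2\}$, $\{2,3\}$ or $\{2,4\}$.
\end{proof}

We write a plan as a vector $k=(k_1,\dots,k_{10})$ of multiplicities, and let $e_1,\dots,e_{10}$ be the unit vectors.

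\begin{lem}\label{lem:house2}
Let $k$ be a plan from $X$ to $Y$ with no conflict, and let $k'$ be a different plan from $X$ to $Y$. Then $k'$ contains a conflict but no loose pair. Moreover, $k'_1=k_1$, $k'_2=k_2$ and $k'_3<k_3$.
\end{lem}
\begin{proof}
The operations are the edges of a connected graph on eight vertices, whose cycle space has dimension $3$. The difference $k'-k$ lies in this space, so
$$k'-k=\alpha(e_6+e_7-e_2-e_3)+\beta(e_4+e_5-e_3-e_{10})+\gamma(e_8+e_9-e_3-e_{10}).$$
Since $k_6k_7=k_4k_5=k_8k_9=0$ and $k'\ge0$, we have $\alpha,\beta,\gamma\ge0$. They are not all zero, so $k_3>k_3'\ge0$. As $k$ has no conflict, this forces $k_2=0$, and then $k_2'=-\alpha$ forces $\alpha=0$. Thus $k_2'=0$ and $k'_6k'_7=0$, so $k'$ has no loose pair. Finally $\beta>0$ or $\gamma>0$, so $k'$ contains $\{4,5\}$ or $\{8,9\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:house}]
By Lemmas~\ref{lem:basic}(2) and~\ref{lem:house1}, the moves are the applications of a single operation. Label each move by the number of its operation, and declare $(a,b)$ to be a rise if $a\le b$ and $\{a,b\}$ is not a conflict.

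Every conflict other than $\{2,4\}$ consists of consecutive numbers. In a weakly increasing word containing $2$ and $4$, the last $2$ is followed by $3$ or $4$. So a word is rising if and only if it is weakly increasing and contains no conflict. Condition (L1) now follows from Lemmas~\ref{lem:house1} and~\ref{lem:house2}.

If $X<Y$ is tight, then there is a plan by Lemma~\ref{lem:basic}(2), and no plan has a loose pair by Lemma~\ref{lem:house1}. Repeatedly replacing $\{4,5\}$ or $\{8,9\}$ by $\{3,10\}$ gives a plan with no conflict. Carried out in increasing order, it is a rising sequence. By Lemma~\ref{lem:house2} it is the only one and is lexicographically first. This proves (L2).

It remains to count the falling sequences from $P_{1^n}$ to $\Theta^n$. Such a sequence starts with $1$, and its labels can increase only by the steps $1\to2$, $2\to3$, $2\to4$, $4\to5$, $6\to7$ and $8\to9$. So all its labels are at most $5$. In particular $10$ does not occur, and hence neither does $3$, because $W$ is not a component of $\Theta^n$. We are left with the operations
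$$P_1\to P_2\to P_3\to P_4\to\Theta.$$
After renaming the labels $1,2,4,5$ as $2,3,4,5$, the falling sequences are exactly the column words of admissible tableaux of shape $5^n/1^n$. There are $t_{n,5}=\Cat_n$ of these, and Proposition~\ref{prop:label} completes the proof.
\end{proof}

\section{Growth of the M\"obius Function}\label{sec:growth}

The values found so far are at most exponential in the number of vertices. In this section we show that $\mu$ can be far larger, and that counting all chains gives the correct upper bound to first order in the exponent.

\begin{thm}\label{thm:growth}
We have
$$N\log N-O(N\log\log N)\le\log M(N)\le N\log(N+1).$$
In particular, $M(N)=N^{(1-o(1))N}$.
\end{thm}

The idea of the lower bound is to build an interval that resembles a large product of posets in which most elements come in two versions, told apart by a global parity. We first show that we may use vertex colours. Coloured graphs are ordered by colour-preserving embeddings.

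\begin{lem}\label{lem:colour}
Let $X\le Y$ be coloured graphs with colours in $[q]$, where $Y$ is triangle-free. Then $[X,Y]$ is isomorphic to an interval $[H,G]$ of $\G$ with $|G|=|Y|+q+3$.
\end{lem}
\begin{proof}
For $Z\le Y$, form the uncoloured graph $\widehat Z$ by adding a clique on $q+3$ new vertices and joining each vertex of colour $j$ to the first $j$ of them. A clique containing a vertex of $Z$ has at most $q+2$ vertices. So an embedding of $\widehat Z$ in $\widehat{Z'}$ maps the new clique onto the new clique. It then preserves colours, since the colour of a vertex is its number of neighbours in that clique. Conversely, an embedding of $Z$ in $Z'$ extends to one of $\widehat Z$ in $\widehat{Z'}$. Finally, every graph in $[\widehat X,\widehat Y]$ is induced by a set containing the new clique, so it has the form $\widehat Z$.
\end{proof}

\subsection{The construction}

A \emph{piece} is a graph coloured by $0,1,2,3$ in which every vertex of colour $3$ has a sign $\pm1$. Embeddings of pieces preserve colours and signs. Let $-A$ be the piece $A$ with all signs reversed, and call $A$ \emph{chiral} if $A\not\cong-A$.

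For $j\ge1$ define the piece $A_j$ as follows. Take a cycle with vertices $u_i$, for $i\in\mathbb{Z}_9$, where $u_i$ has colour $i\bmod3$. Take a path $v_1,\dots,v_j$ of colour $3$, where $v_t$ has sign $(-1)^t$. Join $v_t$ to $u_{3t}$ for every $t$. The shift in the next lemma is a standard source of pseudo-similar vertices, see \cite{GK82}.

\begin{lem}\label{lem:piece}
Each $A_j$ is chiral, and both $A_j$ and $-A_j$ embed in $A_{j+1}$.
\end{lem}
\begin{proof}
An isomorphism from $A_j$ to $-A_j$ must rotate the cycle, because of the colours. It cannot fix the path pointwise, because of the signs, so $j\ge2$ and it reverses the path. Then $v_1\mapsto v_j$ shows that the rotation is by $3(j-1)$, and $v_2\mapsto v_{j-1}$ shows that it is by $3(j-3)$. These differ modulo $9$, a contradiction. The inclusion map embeds $A_j$ in $A_{j+1}$, and the map $v_t\mapsto v_{t+1}$, $u_i\mapsto u_{i+3}$ embeds $-A_j$.
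\end{proof}

Fix $\ell\ge1$. Identify each piece $A$ with $-A$, and order the resulting classes by embedding of representatives. Let $R$ be the interval from the class $\hat0$ of $A_1$ to the class $\hat1$ of $A_{\ell+1}$. It is ranked by the number of vertices and has rank $\ell$. We define four upper triangular matrices indexed by $R$.
\begin{itemize}
\item $\zeta$ is the zeta matrix of $R$, and $\nu=\zeta^{-1}$.
\item $\chi$ is the diagonal matrix with $\chi(a,a)=1$ if $a$ is chiral and $\chi(a,a)=0$ otherwise.
\item $\theta(a,b)=1$ if, for representatives $A$ and $B$, exactly one of the statements $A\le B$ and $-A\le B$ holds. Otherwise $\theta(a,b)=0$.
\end{itemize}
Note that $\theta=\chi\theta\chi$, and that $\theta$ and $\chi$ have the same diagonal.

Now fix an even $m\ge2$. We tie $m$ pieces together with a parity gadget of the kind introduced by Cai, F\"urer and Immerman \cite{CFI92}. The \emph{frame} has vertices $z_i^s$ and $y_i^{s,t}$, for $i\in\mathbb{Z}_m$ and $s,t\in\{\pm1\}$, and $y_i^{s,t}$ is adjacent to $z_{i-1}^s$ and $z_i^t$. For each $i$, the two vertices $z_i^s$ share one colour and the four vertices $y_i^{s,t}$ share another.

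Given pieces $B_1,\dots,B_m$ whose classes lie in $R$, form the coloured graph $Y(B_1,\dots,B_m)$ from the disjoint union of the frame and the pieces. Give each piece its own set of four colours. Join each vertex of $B_i$ with sign $\varepsilon$ to the two vertices $y_i^{s,t}$ with $st=\varepsilon$, and then forget the signs.

This graph uses $6m$ colours and has at most $m(\ell+16)$ vertices. It is triangle-free, because the frame is bipartite, the cycles have length $9$, and the neighbours of a path vertex are pairwise non-adjacent.

\begin{lem}\label{lem:parity}
We have $Y(B_1,\dots,B_m)\le Y(B'_1,\dots,B'_m)$ if and only if there are signs $\varepsilon_i$ with $\prod_i\varepsilon_i=1$ such that $\varepsilon_iB_i\le B_i'$ for all $i$.
\end{lem}
\begin{proof}
An embedding restricts to an automorphism of the frame. These automorphisms are the maps $z_i^s\mapsto z_i^{g_is}$, $y_i^{s,t}\mapsto y_i^{g_{i-1}s,\,g_it}$ with $g\in\{\pm1\}^{\mathbb{Z}_m}$. To extend such a map is to choose an embedding of $g_{i-1}g_iB_i$ in $B'_i$ for each $i$. The vectors $(g_{i-1}g_i)_i$ are exactly the sign vectors with product $1$.
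\end{proof}

Let $\mathcal{Y}$ be the poset of all these coloured graphs, and let $\pi:\mathcal{Y}\to R^m$ record the classes of the pieces. A coloured graph lying between two members of $\mathcal{Y}$ contains the whole frame, as one sees by counting the vertices of each colour, and its pieces lie between theirs. So it belongs to $\mathcal{Y}$. Intervals of $\mathcal{Y}$ are therefore intervals of the poset of coloured graphs, and we write $\mu$ for their M\"obius function too.

By Lemma~\ref{lem:parity}, the fibre of $\pi$ over $\mathbf{b}=(b_1,\dots,b_m)$ has two elements if every $b_i$ is chiral, and one element otherwise. Fix $Z_0$ over $\mathbf{0}=(\hat0,\dots,\hat0)$, and let $Z_1$ and $Z_2$ be the two elements over $\mathbf{1}=(\hat1,\dots,\hat1)$.

\subsection{Computing the M\"obius function}

Put $\Phi=\chi\nu\theta$, and for integers $k\ge0$ let $p(k)=(\Phi^k\chi\nu)(\hat0,\hat1)$.

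\begin{lem}\label{lem:poly}
The entries of $\Phi^k\chi$ are polynomials in $k$. The polynomial $p$ has degree $\ell$ and leading coefficient $\gamma/\ell!$, where $\gamma$ is a non-zero integer.
\end{lem}
\begin{proof}
We have $\Phi=\chi+E$, where $E=\chi E\chi$ and $E(a,b)=0$ unless $a<b$. Hence
$$\Phi^k\chi=\sum_{j=0}^{\ell}\binom kjE^j\chi.$$
As $R$ has rank $\ell$ and $\hat1$ is chiral, the coefficient of $\binom k\ell$ in $p(k)$ is $\gamma=E^\ell(\hat0,\hat1)$. This is a sum over the maximal chains of $R$.

If $b$ covers $a$, then $E(a,b)=\chi(a,a)(\theta(a,b)-\theta(b,b))$. This equals $-1$ if $a$ and $b$ are chiral and both $A$ and $-A$ embed in $B$, and it equals $0$ otherwise. So $(-1)^\ell\gamma$ counts the maximal chains in which every cover is of this kind. By Lemma~\ref{lem:piece}, the classes of $A_1,\dots,A_{\ell+1}$ form such a chain.
\end{proof}

\begin{lem}\label{lem:sum}
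We have
$$\mu(Z_0,Z_1)+\mu(Z_0,Z_2)=\sum_{k\ge0}2^{-k-1}p(k)^m.$$
\end{lem}
\begin{proof}
Let $Z$ lie over $\mathbf{a}$. We use Lemma~\ref{lem:parity} to count the elements $Z'\ge Z$ over $\mathbf{b}$. There are none unless $\mathbf{a}\le\mathbf{b}$. If $\mathbf{a}\le\mathbf{b}$, there are three cases.
\begin{itemize}
\item If some $b_i$ is not chiral, there is one.
\item If every $b_i$ is chiral and $\theta(a_i,b_i)=1$ for all $i$, there is one.
\item If every $b_i$ is chiral and $\theta(a_i,b_i)=0$ for some $i$, there are two.
\end{itemize}
So in all cases the number is the $(\mathbf{a},\mathbf{b})$ entry of the unitriangular matrix
$$\Omega=\zeta^{\otimes m}+(\zeta\chi)^{\otimes m}-\theta^{\otimes m},$$
where $\otimes m$ denotes the Kronecker power. Let $f(\mathbf{a})$ be the sum of $\mu(Z_0,Z)$ over all $Z$ in $\pi^{-1}(\mathbf{a})$. Then
$$\sum_{\mathbf{a}}f(\mathbf{a})\,\Omega(\mathbf{a},\mathbf{b})=\sum_{Z'\in\pi^{-1}(\mathbf{b})}\ \sum_{Z\le Z'}\mu(Z_0,Z),$$
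which is $1$ if $\mathbf{b}=\mathbf{0}$ and $0$ otherwise. So $f$ is row $\mathbf{0}$ of $\Omega^{-1}$.

Using $\nu\zeta=I$, $\chi^2=\chi$ and $\chi\nu\theta=\Phi\chi$, we get
$$(\Phi^k\chi\nu)^{\otimes m}\,\Omega=2(\Phi^k\chi)^{\otimes m}-(\Phi^{k+1}\chi)^{\otimes m}.$$
Multiply by $2^{-k-1}$ and sum over $k\ge0$. The sums converge by Lemma~\ref{lem:poly}, and the right side telescopes to $\chi^{\otimes m}$. Hence
$$\chi^{\otimes m}\,\Omega^{-1}=\sum_{k\ge0}2^{-k-1}(\Phi^k\chi\nu)^{\otimes m}.$$
Since $\hat0$ is chiral, the $(\mathbf{0},\mathbf{1})$ entry of this identity is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For the upper bound, a chain $H=X_0<\dots<X_k=G$ is induced by vertex sets $S_0\subset\dots\subset S_k=V(G)$. It can be recovered from the function $v\mapsto\min\{i:v\in S_i\}$. So if $|G|\le N$ there are at most $(N+1)^N$ chains, and $|\mu(H,G)|\le(N+1)^N$ by Hall's theorem.

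For the lower bound, Lemma~\ref{lem:poly} gives
$$\sum_{i=0}^{\ell}(-1)^{\ell-i}\binom\ell i\,p(im)=\gamma m^\ell.$$
So $|p(k)|\ge(m/2)^\ell$ for some $k\le\ell m$. As $m$ is even, every term of the series in Lemma~\ref{lem:sum} is non-negative, and this one term is at least $\frac12(m/4)^{\ell m}$. Thus one of $\mu(Z_0,Z_1)$ and $\mu(Z_0,Z_2)$ is at least $\frac14(m/4)^{\ell m}$. By Lemma~\ref{lem:colour} with $q=6m$,
$$M\bigl(m(\ell+22)+3\bigr)\ge\tfrac14\,(m/4)^{\ell m}.$$
Given a large $N$, take $\ell=\lceil\log N\rceil$ and let $m$ be the largest even integer with $m(\ell+22)+3\le N$. Then $\ell m=N-O(N/\log N)$ and $\log(m/4)=\log N-O(\log\log N)$, and the lower bound follows.
\end{proof}

\section{Further Questions}\label{sec:further}

We have not determined the M\"obius function between graphs of disjoint paths when $c(G^\circ)<c(H)$, so the general problem for integer partitions remains open. Proposition~\ref{prop:sharp} shows that these intervals can have homology below the top dimension. The case of an edgeless bottom graph may still be tractable.

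\begin{que}
What is $\mu(P_{1^n},P_\lambda)$ for an arbitrary partition $\lambda$? Does it alternate in sign?
\end{que}

The two bounds in Theorem~\ref{thm:growth} differ by $O(N\log\log N)$. Also, the intervals giving the lower bound have a bottom graph that grows with $N$.

\begin{que}
Is $M(N)\ge c^NN!$ for some constant $c>0$? Does the maximum of $|\mu(K_1,G)|$ over $|G|\le N$ grow faster than exponentially?
\end{que}

\end{document}
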